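\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On Randomized Algorithms for Submodular Maximization over Matroids in the Online Preemptive Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function subject to a matroid constraint in the online preemptive model. Elements arrive in adversarial order, and the algorithm must hold an independent set at all times. It may drop elements that it holds, but a rejected or dropped element is lost for good.

The best competitive ratio known for general matroids has been $4$ since the work of Chakrabarti and Kale~\cite{ck}. Chan et al.~\cite{chan} showed that randomization does better on partition matroids, and left the general case open. We show that randomization beats $4$ on every matroid, by giving a polynomial time $3.89$-competitive algorithm. The algorithm keeps a greedy basis under random priorities. The analysis distributes the value of the solution only after the input has ended, as is also done in work on preemptive matching~\cite{ctv}. Elements outside the solution also receive charge, and charge is moved between outcomes of the algorithm that differ in a single priority.

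We also show that {\em local} randomized algorithms, which decide on a swap from the gains of the two elements involved, cannot beat $4$ even on partition matroids.
\end{abstract}

\section{Introduction}
Maximizing a monotone submodular function over a matroid is a basic problem in combinatorial optimization. It includes maximum coverage and submodular welfare, and its offline approximability is settled~\cite{ccpv}. We consider it in the online preemptive (or free disposal) model of Buchbinder, Feldman and Schwartz~\cite{bfs}. The elements $1,\dots,n$ of a matroid are revealed in this order, and $n$ is not known in advance. The algorithm has oracle access to the matroid, and to a non-negative monotone submodular function $f$, on subsets of the revealed elements. Starting from $S_0=\emptyset$, it must choose an independent set $S_i\subseteq S_{i-1}\cup\{i\}$ when element $i$ is revealed.

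An algorithm is {\em $\alpha$-competitive} if $\E[f(S_n)]\geq\opt/\alpha$ on every input, where $\opt$ is the largest value of an independent set. The input is fixed before the algorithm tosses its coins. The streaming algorithm of Chakrabarti and Kale~\cite{ck} works in this model and is $4$-competitive. So are the later algorithms of Chekuri, Gupta and Quanrud~\cite{cgq} and of Feldman, Karbasi and Kazemi~\cite{fkk}.

Better ratios are known only for special matroids. Chan, Huang, Jiang, Kang and Tang~\cite{chan} proved that $4$ is optimal, already on partition matroids, for deterministic algorithms that accept an element only if this increases the value of their solution. They also gave a randomized algorithm for partition matroids with ratio about $3.146$. It computes a fractional solution and rounds it online within each part. Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen~\cite{flnsz} obtained the same ratio for all matroids in the streaming model, where it was recently shown to be nearly optimal~\cite{hmm}. Their algorithm stores a dependent set of elements and rounds after the stream has ended, so it is not an online algorithm. To our knowledge, it has remained open whether any online algorithm, even one with unbounded running time, beats $4$ on general matroids.

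In this paper we answer this question with a $3.89$-competitive randomized algorithm that runs in polynomial time. (In the convention of~\cite{chan}, the guarantee improves from $0.25$ to $0.257$.) The algorithm gives each element a weight, namely its expected marginal value with respect to a {\em virtual} random set. It then draws a priority uniformly between zero and this weight. Among the elements whose priorities exceed certain thresholds, it keeps the basis of maximum priority. The weights and the virtual set are a continuous version of those in~\cite{flnsz}, which are in turn close to those in~\cite{chan}. What is new is the online rounding and its analysis.

The analysis resembles that of Chiplunkar, Tirodkar and Vishwanathan~\cite{ctv}, who beat the deterministic bound for preemptive matching on growing trees. They postpone the distribution of the primal charge until the input is complete. They then distribute it unevenly, according to what the possible outputs of the algorithm look like near each edge, and use a structural lemma to show that the deficits can be paid. Our charge is also distributed at the end. An exact identity splits the value of the final solution among {\em all} the elements. Under this split, an element of the solution gets little if later elements make it redundant, but a redundant element gets something even if it is not in the solution. Our structural lemma says that an element that is redundant in one outcome stays redundant when one other priority is raised so as to block it. Thus elements that are only just blocked can be paid, and a rank computation shows that there are enough of them. This allows the virtual set to be sparser than the set that the algorithm actually samples, which is the source of the improvement.

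The algorithm of~\cite{ck} is local: it decides on a swap by comparing the gains of two elements. One may hope to improve it by simply randomizing this decision. We show that this is not possible, by combining the lower bound for local matching algorithms in~\cite{ctv} with a coverage instance in the spirit of the deterministic lower bound in~\cite{chan}.

We do not determine the optimal ratio. In particular, it remains open whether $3.146$ can be achieved online on general matroids.

\section{A Randomized Algorithm for General Matroids}\label{ub}
In this section we assume that expectations of $f$ under product distributions can be computed exactly. Appendix~\ref{poly} replaces them by samples.

We write $Y+x$ and $Y-x$ for $Y\cup\{x\}$ and $Y\setminus\{x\}$, and $f(x\mid Y)=f(Y+x)-f(Y)$. The sets $Y_{<x}$ and $Y_{>x}$ consist of the elements of $Y$ revealed before and after $x$. Loops are ignored on arrival, so we assume that there are none. The rank function and the span are denoted by $\rk$ and $\spn$. We often use the {\em exchange property}: if $x\in\spn(Y+e)\setminus\spn(Y)$, then $e\in\spn(Y+x)$. An element $e\in Y$ is a {\em coloop} of $Y$ if $e\notin\spn(Y-e)$.

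Fix the constants
\[
\beta=\frac{13}{10},\qquad L=\ln\beta,\qquad \theta=\frac{1}{2+L},\qquad \nu=\frac{2+L}{2+2L}\approx0.896 .
\]
Only $\nu$ is used by the algorithm. The constants satisfy
\begin{equation}\label{constants}
1-\nu=\nu\theta L\qquad\text{and}\qquad 1-\theta=\theta(1+L).
\end{equation}

\subsection{The Algorithm}
\begin{algorithm}[H]
\caption{Randomized Algorithm for General Matroids}\label{alg}
\begin{enumerate}
\item The algorithm maintains an independent set $S$, initially empty, and numbers $w_y,\tau_y,v_y,p_y$ for every revealed element $y$. The {\em virtual set} $V$ is a random set that contains each $y$ independently with probability $v_y$. Only its distribution is used.
\item A new element $x$ is processed in two phases.
\begin{enumerate}
\item {\bf The pricing phase.} Set $w_x=\E[f(x\mid V_{<x})]$. Let $\tau_x$ be the largest $t\in(0,w_x]$ such that
\[x\in\spn(\{y<x: w_y\geq t\}),\]
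and let $\tau_x=0$ if there is no such $t$. Set $v_x=\nu(1-\tau_x/w_x)$, or $v_x=0$ if $w_x=0$.
\item {\bf The switching phase.} Draw the {\em priority} $p_x$ uniformly from $[0,w_x]$. If $p_x\leq\tau_x$, reject $x$. Otherwise add $x$ to $S$. If this creates a circuit, discard the element of least priority in that circuit (possibly $x$).
\end{enumerate}
\end{enumerate}
\end{algorithm}

The numbers $w_x,\tau_x,v_x$ are determined by the input. Hence the priorities are independent, and an outcome of the algorithm is described by the vector $p=(p_1,\dots,p_n)$. Call $x$ {\em active} if $p_x>\tau_x$. We ignore the null event that two active elements have the same priority. For a {\em level} $t\geq 0$, define
\[
A_t=\{x:\tau_x<t\leq w_x\},\qquad R_t=\{x: x\text{ is active and }p_x>t\}.
\]
The set $A_t$ is deterministic and $R_t$ is random. From now on $S$ denotes the final solution. Two observations will be used throughout.
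\begin{itemize}
\item For $t>0$, the set $A_t$ is the basis of $\{x:w_x\geq t\}$ that is picked greedily in order of arrival. We put
\[T=\int_0^\infty|A_t|\,dt=\sum_x(w_x-\tau_x).\]
\item For every $t$, the set $S\cap R_t$ is a basis of $R_t$. This property is preserved in every step, since a discarded element is spanned by elements of higher priority that remain in the solution. Consequently $x\in S$ if and only if $x$ is active and $x\notin\spn(R_{p_x})$.
\end{itemize}

For an element $x$, let
\[S^x=\{y\neq x: y\text{ is active and }y\notin\spn(R_{p_y}+x)\}.\]
This is the solution that the same priorities produce when $x$ is contracted. It does not depend on $p_x$. The following structural lemma compares the solutions in neighboring outcomes.

\begin{lemma}\label{structure}
\begin{enumerate}
\item $S^x\subseteq S$. If $x\in S$, then $S=S^x+x$.
\item Suppose that $e\neq x$ and $x\in\spn(R_t+e)\setminus\spn(R_t)$. Let $S'$ be the solution obtained when $p_e$ is changed to a value $s>\max(t,\tau_e)$ and all other priorities are kept. Then $S^x\subseteq S'$, where $S^x$ refers to the original priorities.
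\item Let $C$ be a set of coloops of a set $R$. Then $\rk(R\setminus C)=\rk(R)-|C|$. For every $x\in\spn(R)\setminus\spn(R\setminus C)$, there is an $e\in C$ with $x\notin\spn(R-e)$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{pf_structure}.

\begin{theorem}\label{main}
For every matroid and every non-negative monotone submodular function, Algorithm~\ref{alg} is $\alpha$-competitive, where
\[\alpha=\frac{4+3\ln\beta}{2-1/\beta}<3.8896 .\]
It has a polynomial time implementation that is $3.89$-competitive.
\end{theorem}

\subsection{Analysis}\label{analysis}
We compare both $\opt$ and $\E[f(S)]$ with $T$. The bound on $\opt$ is the usual one (compare~\cite{chan,flnsz}). The bound on $\E[f(S)]$ takes three steps. We split $f(S)$ into charges, one for each element and level. We then move charge between outcomes, so that certain blocked elements are paid. Finally we count the elements that are paid.

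\begin{lemma}\label{dual}
$\E[f(V)]=f(\emptyset)+\sum_xv_xw_x=f(\emptyset)+\nu T$, and $\opt\leq f(\emptyset)+(1+\nu)T$.
\end{lemma}
\begin{proof}
Add the elements of $V$ in order of arrival. The event $x\in V$ is independent of $V_{<x}$, and $v_xw_x=\nu(w_x-\tau_x)$. This gives the first assertion. If $O$ is an optimal set, monotonicity and submodularity give
\[
f(O)\leq\E[f(V\cup O)]\leq\E[f(V)]+\sum_{x\in O}\E[f(x\mid V_{<x})]=\E[f(V)]+\sum_{x\in O}w_x .
\]
Since $O$ is independent, at most $|A_t|$ of its elements have weight at least $t$. Integrating over $t>0$ gives $\sum_{x\in O}w_x\leq T$.
\end{proof}

\noindent\textbf{Charges:} For an element $x$ and a fixed set $Y$, define
\[
g_x(Y)=\frac{\E_V[f(x\mid V_{<x}\cup Y_{>x})]}{w_x},
\]
with $g_x(Y)=0$ if $w_x=0$ (the numerator is then zero as well). This is the fraction of the weight of $x$ that is left in the presence of the {\em later} elements of $Y$. Monotonicity and submodularity imply the following.
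\begin{equation}\label{gprop}
\text{$0\leq g_x\leq1$,\quad $g_x$ is non-increasing,\quad and\quad $g_x(Y+x)=g_x(Y)$.}
\end{equation}
The {\em charge} of $x$ is
\[c_x(Y)=w_x\Big(\one[x\in Y]\,g_x(Y)+v_x\big(1-g_x(Y)\big)\Big).\]
Note that $c_x(S)$ is known only at the end of the input, and that it may be positive when $x\notin S$. The next proof replaces $Y$ by a product distribution one coordinate at a time, as is done in proofs of submodular dominance~\cite{qs}.

\begin{lemma}\label{split}
For every set $Y$, we have $f(Y)=f(\emptyset)+\sum_xc_x(Y)$.
\end{lemma}
\begin{proof}
For $j=0,\dots,n$, let $F_j=\E[f(V_{\leq j}\cup Y_{>j})]$. Then $F_0=f(Y)$ and $F_n=\E[f(V)]$. The sets in $F_{x-1}$ and $F_x$ can differ only in the element $x$, and
\[F_{x-1}-F_x=\big(\one[x\in Y]-v_x\big)\,w_x\,g_x(Y).\]
Sum over $x$ and use $\E[f(V)]=f(\emptyset)+\sum_xv_xw_x$.
\end{proof}

In the rest of this section, all expectations are over the priorities. For $t>0$ and $x\in A_t$, define the charge of $x$ {\em at level $t$} by
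\[c_{x,t}=\one[x\notin\spn(R_t-x)]\,g_x(S^x)+\nu\big(1-g_x(S)\big).\]
Given $p_x=t\in(\tau_x,w_x]$, the element $x$ is in $S$ exactly when $x\notin\spn(R_t-x)$. In that case $g_x(S)=g_x(S^x)$ by Lemma~\ref{structure}(1). Neither $R_t-x$ nor $S^x$ depends on $p_x$, whose density is $1/w_x$. Together with $v_xw_x=\nu(w_x-\tau_x)$, this gives $\E[c_x(S)]=\int_{\tau_x}^{w_x}\E[c_{x,t}]\,dt$. Therefore
\begin{equation}\label{levels}
\sum_x\E[c_x(S)]=\int_0^\infty\sum_{x\in A_t}\E[c_{x,t}]\,dt .
\end{equation}

\noindent\textbf{Pivots:} We say that $e\in R_t$ is a {\em pivot} for $x$ at level $t$ if
\[x\in\spn(R_t)\setminus\spn(R_t-e).\]
Here $e=x$ is allowed. An outcome in which $x\notin\spn(R_t)$ has charge to spare, and we want to pass this charge to outcomes in which $x$ has a pivot. Very many elements could become pivots for $x$, so we restrict the pivots that qualify. For a set $R$ and a level $s>0$, let
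\[B_s(R)=\{e\in A_s: e\notin\spn(R\cup(A_s)_{<e})\}.\]
This set is disjoint from $\spn(R)$, and
\begin{equation}\label{bsize}
|B_s(R)|=\rk(R\cup A_s)-\rk(R)\geq|A_s|-\rk(R).
\end{equation}
Moreover, for every $x$,
\begin{equation}\label{unique}
\text{at most one $e\in B_s(R)$ satisfies $x\in\spn(R+e)\setminus\spn(R)$.}
\end{equation}
Indeed, if $e<e'$ both did, the exchange property would give $e'\in\spn(R+x)\subseteq\spn(R+e)$, and then $e'\notin B_s(R)$.

For $t>0$, define the {\em strength} of $e$ at level $t$ as
\[
\pi_{e,t}=\begin{cases}\max(t,\tau_e)/p_e&\text{if $t<p_e\leq\beta t$ and $e\in B_{p_e}(R_t-e)$,}\\ 0&\text{otherwise.}\end{cases}
\]
In the first case $e\in A_{p_e}$, so $p_e>\tau_e$. Hence $0\leq\pi_{e,t}<1$, and every element of positive strength is a coloop of $R_t$. The strengths are chosen so that the following change of variables holds, which is in the style of the Margulis--Russo formula~\cite{russo}. Let $p^{e\to s}$ denote the vector $p$ with $p_e$ replaced by $s$.

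\begin{lemma}\label{resample}
For every $t>0$, every element $e$, and every bounded measurable function $H$ of the priorities,
\[
\E[\pi_{e,t}\,H(p)]=\int_t^{\beta t}\E\big[\one[e\in B_s(R_t)]\,H(p^{e\to s})\big]\,\frac{ds}{s}.
\]
\end{lemma}
\begin{proof}
Both sides vanish if $w_e=0$. Otherwise condition on all priorities except $p_e$. This fixes $R=R_t-e$. Since $e\in B_s(R)$ implies $s\leq w_e$, the left side becomes
\[\int_t^{\beta t}\one[e\in B_s(R)]\,\frac{\max(t,\tau_e)}{s}\,H(p^{e\to s})\,\frac{ds}{w_e}.\]
On the right side, $e\in B_s(R_t)$ holds exactly when $e\in B_s(R)$ and $e\notin R_t$. If $s>t$ and $e\in B_s(R)$, then $\max(t,\tau_e)<s\leq w_e$, so the probability that $e\notin R_t$ is $\max(t,\tau_e)/w_e$. The two sides are therefore equal.
\end{proof}

Let $h_{x,t}$ be the largest strength $\pi_{e,t}$ of a pivot $e$ for $x$ at level $t$, and let $h_{x,t}=0$ if there is no pivot. The next lemma is the main step. Its bound does not involve $g_x$.

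\begin{lemma}\label{transfer}
For every $t>0$ and $x\in A_t$,
\[\E[c_{x,t}]\geq\nu\Pr[x\notin\spn(R_t)]+\nu\theta\,\E[h_{x,t}].\]
\end{lemma}
\begin{proof}
Write $h=h_{x,t}$, $g=g_x(S)$, $\gamma=g_x(S^x)$ and $I=\one[x\notin\spn(R_t)]$. By Lemma~\ref{structure}(1) and \eqref{gprop}, we have $g\leq\gamma$. Let
\[Z=\sum_{e\neq x}\pi_{e,t}\,\one[e\text{ is a pivot for $x$ at level }t]\;g .\]

\noindent\textbf{Charge Management:} Each outcome gives away the amount $(1-\nu)I\gamma$ and receives the amount $\nu\theta Z$. We claim that after this transfer, every outcome has enough charge:
\begin{equation}\label{pointwise}
c_{x,t}-(1-\nu)I\gamma+\nu\theta Z\;\geq\;\nu I+\nu\theta h .
\end{equation}
There are four cases.

\textbf{Case 1.} Suppose $I=1$. Then $x$ has no pivot, so $h=Z=0$. Also $c_{x,t}=\gamma+\nu(1-g)\geq\nu+(1-\nu)\gamma$.

\textbf{Case 2.} Suppose $I=0$ and $h=0$. The right side of \eqref{pointwise} is zero and the left side is non-negative.

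\textbf{Case 3.} Suppose $I=0$, and $h>0$ is attained by the pivot $x$ itself. Then $x\notin\spn(R_t-x)$, so $c_{x,t}\geq\gamma+\nu(1-\gamma)\geq\nu\geq\nu\theta h$.

\textbf{Case 4.} Suppose $I=0$, and $h>0$ is attained by a pivot $e\neq x$. Then $Z\geq hg$, and $c_{x,t}\geq\nu(1-g)\geq\nu\theta h(1-g)$. Hence $c_{x,t}+\nu\theta Z\geq\nu\theta h$.

It remains to show that in expectation no more is received than is given away. Fix $e\neq x$, and apply Lemma~\ref{resample} to
\[H=\one[e\text{ is a pivot for $x$ at level }t]\;g_x(S).\]
Suppose that $s>t$ and $e\in B_s(R_t)$. Then $e\notin R_t$ and $s>\max(t,\tau_e)$, so passing from $p$ to $p^{e\to s}$ turns $R_t$ into $R_t+e$. Thus $e$ is a pivot for $x$ in $p^{e\to s}$ exactly when $x\in\spn(R_t+e)\setminus\spn(R_t)$. When this happens, the solution for $p^{e\to s}$ contains $S^x$ by Lemma~\ref{structure}(2), so $H(p^{e\to s})\leq\gamma$. Summing over $e$ and using \eqref{unique},
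\[
\E[Z]\leq\int_t^{\beta t}\E\Big[\gamma\sum_{e\in B_s(R_t)}\one\big[x\in\spn(R_t+e)\setminus\spn(R_t)\big]\Big]\frac{ds}{s}\leq L\,\E[I\gamma].
\]
By \eqref{constants}, $\nu\theta\,\E[Z]\leq(1-\nu)\,\E[I\gamma]$. Taking expectations in \eqref{pointwise} proves the lemma.
\end{proof}

Let $N_t=|A_t\setminus\spn(R_t)|$. We now show that every coloop of $R_t$ adds one to the guaranteed number of elements of $A_t$ that are unspanned or have a pivot.

\begin{lemma}\label{count}
For every $t>0$,
\[
\E\Big[N_t+\sum_{x\in A_t}h_{x,t}\Big]\geq|A_t|+\int_t^{\beta t}|A_s|\,\frac{ds}{s}-(1+L)\,\E[\rk(R_t)].
\]
\end{lemma}
\begin{proof}
Fix an outcome. For $u\in(0,1)$, the set $C_u=\{e:\pi_{e,t}>u\}$ consists of coloops of $R_t$. Since $A_t$ is independent, the number of its elements outside $\spn(R_t\setminus C_u)$ is at least
\[|A_t|-\rk(R_t\setminus C_u)=|A_t|-\rk(R_t)+|C_u|.\]
By Lemma~\ref{structure}(3), each of these elements lies outside $\spn(R_t)$ or has a pivot in $C_u$. Hence
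\[N_t+|\{x\in A_t:h_{x,t}>u\}|\geq|A_t|-\rk(R_t)+|C_u|.\]
Integrating over $u\in(0,1)$ gives
\[N_t+\sum_{x\in A_t}h_{x,t}\geq|A_t|-\rk(R_t)+\sum_e\pi_{e,t}.\]
Finally, Lemma~\ref{resample} with $H=1$, together with \eqref{bsize}, gives
\[
\E\Big[\sum_e\pi_{e,t}\Big]=\int_t^{\beta t}\E\big[|B_s(R_t)|\big]\frac{ds}{s}\geq\int_t^{\beta t}|A_s|\,\frac{ds}{s}-L\,\E[\rk(R_t)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\E[\sum_{x\in S}p_x]$. We compute $G$ in two ways. Since $S\cap R_t$ is a basis of $R_t$,
\[\int_0^\infty\E[\rk(R_t)]\,dt=G.\]
Next, an element $x\in A_t$ lies outside $\spn(R_t)$ exactly when $p_x\leq t$ and $x\notin\spn(R_t-x)$. These two events are independent, so
\[
\int_0^\infty\E[N_t]\,dt=\sum_x\int_{\tau_x}^{w_x}\frac{t}{w_x}\Pr[x\notin\spn(R_t-x)]\,dt=\sum_x\E\big[p_x\one[x\in S]\big]=G.
\]
Also, changing the order of integration,
\[\int_0^\infty\!\!\int_t^{\beta t}|A_s|\,\frac{ds}{s}\,dt=\int_0^\infty|A_s|\,\frac{s-s/\beta}{s}\,ds=\Big(1-\frac1\beta\Big)T.\]
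By Lemma~\ref{transfer},
\[\sum_{x\in A_t}\E[c_{x,t}]\geq\nu(1-\theta)\,\E[N_t]+\nu\theta\,\E\Big[N_t+\sum_{x\in A_t}h_{x,t}\Big].\]
Apply Lemma~\ref{count}, integrate over $t$, and use \eqref{levels}. We get
\begin{equation}\label{total}
\sum_x\E[c_x(S)]\geq\nu(1-\theta)G+\nu\theta\Big(\big(2-\tfrac1\beta\big)T-(1+L)G\Big)=\nu\theta\big(2-\tfrac1\beta\big)T,
\end{equation}
because the terms in $G$ cancel by \eqref{constants}. Now $\nu\theta=1/(2+2L)$ and $1+\nu=(4+3L)/(2+2L)$, so the right side of \eqref{total} equals $(1+\nu)T/\alpha$. Lemmas~\ref{split} and~\ref{dual} give
\[\E[f(S)]\geq f(\emptyset)+\frac{(1+\nu)T}{\alpha}\geq\frac{\opt}{\alpha}.\]
Since $L<0.26237$, we have $\alpha=\frac{13}{16}(4+3L)<3.8896$. The polynomial time implementation is in Appendix~\ref{poly}.
\end{proof}

With $\beta=1$ we would have $\nu=1$, no charge would move between outcomes, and the same calculation would give the ratio $4$.

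\section{Lower Bound for Local Algorithms}\label{lb}
The weights and thresholds in Algorithm~\ref{alg} depend on elements that the algorithm does not hold. In this section we show that randomizing the swap rule of~\cite{ck} is not enough. We use partition matroids in which every part has capacity one.

The {\em gain} of an element $x$ is $f(x\mid S)$, where $S$ is the solution at the time $x$ arrives. It is recorded and never updated. A {\em randomized local algorithm} is given by two functions $q_0$ and $q_1$. Suppose that an element of gain $b$ arrives. If the algorithm holds nothing in its part, it accepts the element with probability $q_0(b)$. If it holds an element of gain $a$ there, it swaps the two with probability $q_1(a,b)$. Every decision uses a fresh coin, and no other elements are discarded. This is the analogue of the class defined for matching in~\cite{ctv}. It contains the algorithm of~\cite{ck}, for which $q_0=1$ and $q_1(a,b)=\one[b\geq2a]$.

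\begin{theorem}\label{thm_local}
Every randomized local algorithm has competitive ratio at least $4$, even for weighted coverage functions and partition matroids.
\end{theorem}

In our instances, every element covers one weighted point or is {\em empty}, and $f(Y)$ is the total weight of the points covered by $Y$. As in~\cite{ctv}, we repeat an offer until any positive probability of switching becomes a near certainty.

\subsection{Characterization of local algorithms}
Assume that a randomized local algorithm is $\rho$-competitive, with $1\leq\rho<4$. Fix $\epsilon\in(0,1)$ such that $\rho'=\rho/(1-\epsilon)<4$. The algorithm must have a threshold below which it never swaps.

\begin{lemma}\label{threshold}
For every $a>0$, we have $q_0(a)>0$ and $q_1(a,0)=0$. Moreover, there is a $b>0$ such that $q_1(a,b)>0$ and $q_1(a,(1-\epsilon)b)=0$.
\end{lemma}
The proof is given in Appendix~\ref{pf_threshold}.

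\subsection{The adversarial input}
Let $a_1=1$, and let $a_{i+1}$ be the number $b$ that Lemma~\ref{threshold} gives for $a=a_i$. The input has two integer parameters $k$ and $m$. There are parts $P_0,\dots,P_k$ and points $z_1,\dots,z_{k+1}$. The weight of $z_i$ is $a_i$ for $i\leq k$, and the weight of $z_{k+1}$ is $(1-\epsilon)a_{k+1}$.

If the algorithm is given $m$ elements of gain zero in a new part, it ends with at most one of them. So there is a position $j$ such that it ends with the $j$-th one with probability at most $1/m$.

The input has $k$ phases. Phase $i$ first reveals $m$ elements of $P_0$, each covering $z_i$. It then reveals $m$ elements of $P_i$, of which the $j$-th covers $z_i$ and the others are empty. After the last phase, one more element of $P_0$ is revealed, which covers $z_{k+1}$.

\subsection{Analysis of the lower bound}
Let $\sigma_i=a_1+\dots+a_i$. All points can be covered at once, so $\opt\geq(1-\epsilon)\sigma_{k+1}$.

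Fix $k$ and let $m\to\infty$. By induction on $i$, the following events have probability tending to one. In phase $i$ the algorithm accepts an element of $P_0$ with gain $a_i$, since $q_0(a_1)>0$ and $q_1(a_{i-1},a_i)>0$ for $i\geq2$. It keeps this element until the end of the phase, since the remaining copies have gain zero and $q_1(a_i,0)=0$. All elements of $P_i$ then have gain zero, and by the choice of $j$ the algorithm does not end with the one that covers $z_i$.

When these events hold, the last element is rejected, and the final solution covers only $z_k$. Thus the expected value of the algorithm tends to $a_k$. It follows that for every $k\geq2$,
\[\sigma_{k+1}\leq\rho'a_k=\rho'(\sigma_k-\sigma_{k-1}).\]
Put $r_k=\sigma_{k+1}/\sigma_k>1$. Since $1-1/r\leq r/4$ for all $r>0$, we get $r_k\leq\rho'(1-1/r_{k-1})\leq(\rho'/4)\,r_{k-1}$. Hence $r_k\to0$, which is a contradiction. This proves Theorem~\ref{thm_local}.

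\newpage
\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{structure}}\label{pf_structure}
\begin{proof}
\begin{enumerate}
\item If $y\in S^x$, then $y$ is active and $y\notin\spn(R_{p_y})$, so $y\in S$. The set $S^x$ is the greedy basis of $R_0-x$ in the matroid with $x$ contracted, so $|S^x|=\rk(R_0+x)-1$. If $x\in S$, then $x\in R_0$, and this number equals $|S|-1$. Hence $S=S^x+x$.

\item All the sets $R_u$ below refer to the original priorities. We have $e\notin\spn(R_t)$, and $e\in\spn(R_t+x)$ by the exchange property.

First, $e\notin S^x$. This is clear if $e$ is not active. If $e$ is active, then $p_e\leq t$, so $e\in\spn(R_t+x)\subseteq\spn(R_{p_e}+x)$.

Now let $y\in S^x$, so that $y\neq e$. After the change, the active elements with priority higher than that of $y$ form a subset of $R_{p_y}+e$. It therefore suffices to show that $y\notin\spn(R_{p_y}+e)$.

Suppose $p_y\leq t$. Then $e\in\spn(R_{p_y}+x)$, so $\spn(R_{p_y}+e)\subseteq\spn(R_{p_y}+x)$. The latter set does not contain $y$.

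Suppose $p_y>t$. Then $R_{p_y}+y\subseteq R_t$, and $y\notin\spn(R_{p_y})$. If $y$ were in $\spn(R_{p_y}+e)$, the exchange property would give $e\in\spn(R_{p_y}+y)\subseteq\spn(R_t)$, which is false.

\item Let $J$ be a basis of $R$. It contains all the coloops of $R$. No circuit in $R$ contains a coloop, so for each $D\subseteq C$ the set $J\setminus D$ is a basis of $R\setminus D$. This gives the formula for the rank. For $x\in\spn(R)$, there is a unique minimal subset $J_x\subseteq J$ that spans $x$, and a subset of $J$ spans $x$ exactly when it contains $J_x$. If $x\notin\spn(R\setminus C)=\spn(J\setminus C)$, then $J_x$ contains some $e\in C$. For this $e$, we have $x\notin\spn(J-e)=\spn(R-e)$.\qedhere
\end{enumerate}
\end{proof}

\section{A Polynomial Time Implementation}\label{poly}
We count oracle calls, arithmetic operations and uniform random draws at unit cost. The only expensive step of Algorithm~\ref{alg} is the computation of $w_x$. Let $\delta=10^{-5}$. When the $x$-th element arrives, take $\lceil x^2(x+1)^2/\delta^2\rceil$ fresh independent samples of $V_{<x}$, and let $\tilde w_x$ be the average of $f(x\mid V_{<x})$ over these samples. Use the numbers $\tilde w$ in place of $w$ in the definitions of $\tau_x$, $v_x$ and $p_x$. The $x$-th element is then processed in time polynomial in $x$.

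We continue to write $w_x=\E_V[f(x\mid V_{<x})]$, where $V$ is defined by the numbers $v_y$ that this implementation has computed. Every sample lies in $[0,\opt]$, since $\{x\}$ is independent. Given the earlier estimates, $\tilde w_x$ has mean $w_x$ and standard deviation at most $\delta\opt/(x(x+1))$. Therefore the total error $\Delta=\sum_x|\tilde w_x-w_x|$ satisfies $\E[\Delta]\leq\delta\opt$.

The pricing phase never looks at the priorities. Condition on all the estimates. The priorities are then independent, and $p_x$ is uniform in $[0,\tilde w_x]$. Let $\tilde T=\sum_x(\tilde w_x-\tau_x)$. The proof of Lemma~\ref{dual} gives
\[\opt\leq f(\emptyset)+\sum_xv_xw_x+\sum_{x\in O}w_x\leq f(\emptyset)+(1+\nu)\tilde T+2\Delta .\]
Lemma~\ref{split} holds for any probabilities $v_x$, with $g_x$ and $c_x$ defined from the true weights $w_x$. Define
\[\tilde g_x(Y)=\min\{1,\;w_xg_x(Y)/\tilde w_x\},\]
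with $\tilde g_x=0$ if $\tilde w_x=0$. Define $\tilde c_x$ from $\tilde w_x$ and $\tilde g_x$ in the way that $c_x$ was defined from $w_x$ and $g_x$. We have
\[w_xg_x\geq\tilde w_x\tilde g_x\qquad\text{and}\qquad w_x(1-g_x)\geq\tilde w_x(1-\tilde g_x)-|\tilde w_x-w_x| .\]
Hence $f(S)\geq f(\emptyset)+\sum_x\tilde c_x(S)-\Delta$.

The functions $\tilde g_x$ satisfy \eqref{gprop}. The derivation of \eqref{total} is valid for arbitrary non-negative weights, and uses no property of the functions $g_x$ other than \eqref{gprop}. Thus $\sum_x\E[\tilde c_x(S)]\geq(1+\nu)\tilde T/\alpha$, and conditionally on the estimates,
\[\E[f(S)]\geq\frac{\opt-2\Delta}{\alpha}-\Delta\geq\frac{\opt}{\alpha}-2\Delta .\]
Averaging over the estimates gives $\E[f(S)]\geq(1/3.8896-2\delta)\opt\geq\opt/3.89$. This completes the proof of Theorem~\ref{main}.

\section{Proof of Lemma~\ref{threshold}}\label{pf_threshold}
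\begin{proof}
All the inputs in this proof lie in a single part. If $q_0(a)=0$, the algorithm earns nothing on one element of value $a$. If $q_1(a,0)>0$, reveal one element of value $a$ and then $m$ empty elements. The expected value of the algorithm tends to zero as $m\to\infty$. Both cases contradict competitiveness, so $q_0(a)>0$ and $q_1(a,0)=0$ for every $a>0$.

Now reveal $m$ elements that cover the same point of weight $a$. With probability tending to one, the algorithm then holds one of them, with recorded gain $a$. We continue this input in two ways.
\begin{itemize}
\item Suppose that $b>\rho a$ and $q_1(a,b)=0$. Reveal one element that covers a new point of weight $b$. The expected value of the algorithm tends to $a$, while $\opt=b>\rho a$.
\item Suppose that $0<b<a/\rho$ and $q_1(a,b)>0$. Reveal $m$ elements that cover the same new point of weight $b$. The expected value of the algorithm tends to $b$, while $\opt=a>\rho b$.
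\end{itemize}
Neither is possible. Hence $b^*=\inf\{b>0:q_1(a,b)>0\}$ lies in $[a/\rho,\rho a]$. Choose $b<b^*/(1-\epsilon)$ with $q_1(a,b)>0$. Then $(1-\epsilon)b<b^*$, so $q_1(a,(1-\epsilon)b)=0$.
\end{proof}

\end{document}
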